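\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\cmp}{cmp}
\DeclareMathOperator{\Cmp}{Cmp}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\Sus}{\Sigma^\infty_+}

\newtheorem*{ut}{Theorem}
\newtheorem{uq}{Question}
\newtheorem{ucl}{Claim}
\theoremstyle{definition}
\newtheorem{ue}{Example}

\begin{document}

\title{Rim-compact partitions and compactness deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 2$ we construct a Polish space in which any two disjoint closed sets have a rim-compact partition, although every compactification has a remainder of dimension at least $n$. Thus the compactness deficiency $\df$ cannot be bounded in terms of the large inductive compactness degree $\Cmp$. We also determine all possible values of the triple $(\cmp,\Cmp,\df)$.
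\end{abstract}

\maketitle

\section{Introduction}

In his 1942 thesis \textit{Topologische Studi\"en} \cite{dg}, J. de Groot showed that a separable metrizable space can be compactified by adding a set of dimension at most zero precisely when it is rim-compact. He looked for a similar description of the \textit{compactness deficiency} $\df X$, the least dimension of a remainder of $X$. His candidate was $\cmp X$, which is defined like small inductive dimension with compact spaces in the role of the empty set. There is also a large inductive version $\Cmp X$, and
\begin{equation}\label{ineq}
\cmp X\leq \Cmp X\leq \df X.
\end{equation}
See \cite{gn} and the monograph \cite{an}. De Groot conjectured that $\cmp X=\df X$, which would make all three numbers equal.

The conjecture stood for forty years, until R. Pol \cite{pol} found a space with $\cmp X=1$ and $\Cmp X=\df X=2$. T. Kimura \cite{k1} made $\df X-\cmp X$ arbitrarily large, and V.A. Chatyrko \cite{cha} realized every pair of positive integers $k\leq m$ as $(\cmp X,\df X)$. The large invariant has been harder to separate from the deficiency. Kimura \cite{k2} showed that $\Cmp$ and $\df$ can differ, and M. Levin and J. Segal \cite{ls} did so with a subspace of $\mathbb R^3$.

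To our knowledge, the following weak form of de Groot's conjecture has remained undecided. \textit{Is $\df X$ bounded by a function of $\Cmp X$? Does a space with finite $\Cmp$ at least have a compactification with finite-dimensional remainder?} We answer both questions in the negative. Example 1 has $\Cmp X=1$ and $\df X=n$, for any prescribed $n\geq 2$, and the sum of these spaces has $\Cmp X=1$ and $\df X=\infty$. The value $1$ is optimal by de Groot's theorem. Together with a second example, this shows that de Groot's theorem and \eqref{ineq} are the only relations among the three invariants.

\begin{ut}
A triple $(k,l,m)$ is equal to $(\cmp X,\Cmp X,\df X)$ for some non-compact separable metrizable space $X$ if and only if $k=l=m=0$ or $1\leq k\leq l\leq m\leq\infty$.
\end{ut}

Our spaces consist of a compact manifold and a countable family of polyhedra accumulating on it. This general design goes back to Pol's example, which adapted a construction of L.A. Luxemburg from transfinite dimension theory; see \cite{lux}. The new ingredient is the choice of polyhedra. We cut the manifold along many partitions at once and reconnect the sides of each cut by narrow tubes. Using Steenrod squares, we show that an $n$-dimensional cohomology class $u$ survives this operation whenever $u^{2^{n-1}}\neq 0$, no matter how many cuts are made.

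\section{Preliminaries}

\subsection{Terminology}

All spaces, including compactifications, are separable and metrizable.

A closed set $L\subseteq X$ is a \textit{partition} between $F$ and $G$ if $X\setminus L$ is the union of two disjoint open sets, one containing $F$ and the other containing $G$.

A space is \textit{rim-compact} if it has a basis of open sets with compact boundaries.

If $X$ is compact, then $\cmp X=\Cmp X=-1$. Each of the conditions $\cmp X\leq 0$ and $\Cmp X\leq 0$ means that $X$ is rim-compact. For $n\geq 1$, we write $\Cmp X\leq n$ if between any two disjoint closed sets there is a partition $L$ with $\Cmp L\leq n-1$. We write $\cmp X\leq n$ if between any point and any closed set missing it there is a partition $L$ with $\cmp L\leq n-1$.

The number $\df X$ is the minimum of $\dim(cX\setminus X)$ over all compactifications $cX$. Each invariant equals $\infty$ when it has no finite bound. None of them increases on passing to a closed subspace. For these facts, \eqref{ineq} and de Groot's theorem, we refer to \cite{an}.

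Cohomology has coefficients in $\mathbb Z/2$, and for compact spaces it is \v{C}ech cohomology. The Steenrod squares $\Sq^i$ are stable operations, so they act naturally on the cohomology of spectra and commute with connecting homomorphisms. If $v$ is a class of degree $q$ on a \textit{space}, then $\Sq^q v=v^2$ and $\Sq^i v=0$ for $i>q$ \cite{se}.

\subsection{Cubes of spectra}

For a finite complex $P$, let $\Sus P$ be the suspension spectrum of $P$ with a disjoint base point. Thus $H^*(\Sus P)=H^*(P)$.

Let $[N]=\{1,\dots,N\}$. A \textit{cube} $\mathbf D$ consists of spectra $\mathbf D_I$, $I\subseteq[N]$, and commuting maps $\mathbf D_J\to \mathbf D_I$ for $I\subseteq J$. Its \textit{truncations} and \textit{total fibers} are
$$\mathbf D^{(r)}=\holim_{|I|\leq r}\mathbf D_I\qquad\text{and}\qquad \tfib_J\mathbf D=\operatorname{hofib}\Big(\mathbf D_J\to\holim_{I\subsetneq J}\mathbf D_I\Big).$$
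Note that $\mathbf D^{(0)}=\mathbf D_\varnothing$, and $\mathbf D^{(r)}\simeq \mathbf D_{[N]}$ when $r\geq N$. A total fiber can be computed by taking homotopy fibers in one direction $i\in J$ at a time \cite[Section 1]{goo}. Since fiber sequences and cofiber sequences of spectra agree, $\tfib_J$ preserves cofiber sequences.

The sets of size $r$ are the maximal elements in the index set for $\mathbf D^{(r)}$. So for $r\geq 1$ the spectrum $\mathbf D^{(r)}$ is the homotopy pullback of
$$\mathbf D^{(r-1)}\longrightarrow \prod_{|J|=r}\holim_{I\subsetneq J}\mathbf D_I\longleftarrow \prod_{|J|=r}\mathbf D_J.$$
The fiber of $\mathbf D^{(r)}\to\mathbf D^{(r-1)}$ is therefore the finite product, or wedge, of the spectra $\tfib_J\mathbf D$ with $|J|=r$. We obtain exact sequences
\begin{equation}\label{exact}
\bigoplus_{|J|=r}H^{q-1}(\tfib_J\mathbf D)\xrightarrow{\ \delta\ } H^q(\mathbf D^{(r-1)})\longrightarrow H^q(\mathbf D^{(r)})
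\end{equation}
whose maps commute with the Steenrod squares.

\subsection{Splittings and thin maps}\label{split}

Let $M$ be a compact triangulable space with metric $\varrho$. A \textit{splitting} of $M$ is a pair $(A,B)$ of closed sets with $A\cup B=M$. A map $f:P\to M$ is \textit{$\varepsilon$-thin over $(A,B)$} if $P$ is the union of three pairwise disjoint sets $U$, $L$ and $V$ such that:
\begin{itemize}
\item[(i)] $U$ and $V$ are open;
\item[(ii)] $f[U]\subseteq A$, $f[V]\subseteq B$ and $f[L]\subseteq A\cap B$;
\item[(iii)] $L$ is the union of finitely many pairwise disjoint closed sets whose images have diameter less than $\varepsilon$.
\end{itemize}
Every restriction of such a map is again $\varepsilon$-thin over $(A,B)$.

Suppose that $(A_i,B_i)$, $i\in[N]$, are splittings by subcomplexes of one triangulation of $M$. We describe a map which is $\varepsilon$-thin over all of them. Subdivide so that each simplex has diameter less than $\varepsilon$.

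Let $\Gamma_i$ be the graph with two vertices $a_i$ and $b_i$, joined by one edge $e_\tau$ for every simplex $\tau$ of $A_i\cap B_i$. For a simplex $\sigma$ of $M$, let $\Gamma_i(\sigma)$ be the subgraph consisting of
$$a_i\ \text{ if }\sigma\subseteq A_i,\qquad b_i\ \text{ if }\sigma\subseteq B_i,\qquad\text{and all } e_\tau\ \text{ with }\sigma\subseteq\tau.$$
This graph is non-empty. It is connected, because it contains $e_\sigma$ whenever it contains both vertices. Also, $\Gamma_i(\sigma)\subseteq\Gamma_i(\sigma')$ when $\sigma'$ is a face of $\sigma$. For $I\subseteq[N]$ put
$$E_I=\bigcup_\sigma\Big(\sigma\times\prod_{i\in I}\Gamma_i(\sigma)\Big).$$
Then $E_I$ is a subcomplex of the finite cell complex $M\times\prod_{i\in I}\Gamma_i$. Its part over the open simplex $\sigma^\circ$ is exactly $\sigma^\circ\times\prod_{i\in I}\Gamma_i(\sigma)$. Write $E=E_{[N]}$, and let $\pi:E\to E_\varnothing=M$ be the projection.

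The map $\pi$ is $\varepsilon$-thin over each $(A_i,B_i)$. Indeed, deleting the midpoints of all edges from $\Gamma_i$ leaves disjoint open neighborhoods of $a_i$ and $b_i$. Let $U$ and $V$ be their preimages in $E$, and let $L$ be the preimage of the set of midpoints. Conditions (i) and (ii) follow from the definition of $\Gamma_i(\sigma)$. Condition (iii) holds because $\pi$ sends the preimage of the midpoint of $e_\tau$ into $\tau$.

Finally, let $E^0_I\subseteq E_I$ be the set of points whose graph coordinates are all vertices. It is the topological sum of the $2^{|I|}$ sets $\bigcap_{i\in I}C_i$, where each $C_i$ is chosen to be $A_i$ or $B_i$. The coordinate projections make
$$\mathbf E_I=\Sus E_I\qquad\text{and}\qquad \mathbf V_I=\Sus E^0_I$$
into cubes. Inclusion gives a map of cubes $\mathbf V\to\mathbf E$ which is the identity of $\Sus M$ at $I=\varnothing$. Each truncation of either cube maps to $\Sus M$. We say that a class in $H^*(M)$ \textit{vanishes on} a truncation if its pullback is zero.

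\section{Main examples}

\begin{ue}
For each $n\geq 2$ there is a completely metrizable space $X_n$ such that $\cmp X_n=\Cmp X_n=1$ and $\df X_n=n$.

We first study the effect of $\pi:E\to M$ on cohomology. In Claims 1 through 3, the space $M$ and the splittings are arbitrary, as in Section \ref{split}.

\begin{ucl}
If $u\in H^n(M)$ and $\pi^*u=0$, then $u$ vanishes on $\mathbf V^{(n-1)}$.
\end{ucl}

\begin{proof}[Proof of Claim 1]
Filter each $E_I$ by the preimages of the skeleta of $M$. The projections respect these filtrations, and the $p$-th filtration quotient of $\mathbf E_I$ is
$$\bigvee_{\dim\sigma=p}S^p\wedge\bigwedge_{i\in I}\Sus\Gamma_i(\sigma).$$
On this quotient, the map in direction $i$ is induced by collapsing $\Gamma_i(\sigma)$ to a point. Let $\Phi_i(\sigma)$ be the fiber of $\Sus\Gamma_i(\sigma)\to\Sus(\text{point})$. Taking fibers one direction at a time, we see that $\tfib_J\mathbf E$ has a finite filtration with quotients
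$$\bigvee_{\dim\sigma=p}S^p\wedge\bigwedge_{i\in J}\Phi_i(\sigma).$$
Since $\Gamma_i(\sigma)$ is a non-empty connected graph, $\Phi_i(\sigma)$ is a (possibly empty) wedge of $1$-spheres. So the displayed quotient is a wedge of spheres of dimension $p+|J|$. Hence
$$H^q(\tfib_J\mathbf E)=0\quad\text{for all }q<|J|.$$

By \eqref{exact}, the map $H^n(\mathbf E^{(r-1)})\to H^n(\mathbf E^{(r)})$ is injective for every $r\geq n$. For large $r$ we have $\mathbf E^{(r)}\simeq\Sus E$, on which $u$ vanishes. Therefore $u$ vanishes on $\mathbf E^{(n-1)}$. Now pull back along $\mathbf V^{(n-1)}\to\mathbf E^{(n-1)}$.
\end{proof}

For non-empty $J\subseteq [N]$ put $M_J=\bigcap_{i\in J}(A_i\cap B_i)$.

\begin{ucl}
For $r\geq 1$ there are exact sequences
$$\bigoplus_{|J|=r}H^{q-1}(M_J)\xrightarrow{\ \delta\ }H^q(\mathbf V^{(r-1)})\longrightarrow H^q(\mathbf V^{(r)})$$
whose maps commute with the Steenrod squares.
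\end{ucl}

\begin{proof}[Proof of Claim 2]
By \eqref{exact} it suffices to show that $\tfib_J\mathbf V\simeq\Sus M_J$.

Fix $i\in J$, and let $P$ be a subcomplex of $M$. The double mapping cylinder of
$$P\cap A_i\longleftarrow P\cap A_i\cap B_i\longrightarrow P\cap B_i$$
maps to $P$ by a homotopy equivalence. Collapsing the union of its two ends gives the reduced suspension of $(P\cap A_i\cap B_i)_+$. So the fiber of
$$\Sus\big((P\cap A_i)\sqcup(P\cap B_i)\big)\longrightarrow\Sus P$$
is equivalent to $\Sus(P\cap A_i\cap B_i)$, naturally in $P$.

Apply this to the summands of $E^0_I$ for $I\subseteq J\setminus\{i\}$. We find that the fibers of $\mathbf V_{I\cup\{i\}}\to\mathbf V_I$ form the cube $\mathbf V$ associated with the space $A_i\cap B_i$ and the traces on it of the remaining splittings. Repeating this for each element of $J$ leaves $\Sus M_J$.
\end{proof}

\begin{ucl}
If $u\in H^n(M)$ and $u^{2^{n-1}}\neq 0$, then $\pi^*u\neq 0$.
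\end{ucl}

\begin{proof}[Proof of Claim 3]
Suppose that a class $v\in H^q(M)$ vanishes on $\mathbf V^{(r)}$, where $r\geq 1$. By Claim 2, its pullback to $\mathbf V^{(r-1)}$ equals $\delta c$ for some $c\in\bigoplus_{|J|=r} H^{q-1}(M_J)$. The $M_J$'s are spaces and $c$ has degree less than $q$, so $\Sq^q c=0$. The pullback of $v^2=\Sq^q v$ to $\mathbf V^{(r-1)}$ is therefore
$$\Sq^q\delta c=\delta\Sq^q c=0.$$
Thus $v^2$ vanishes on $\mathbf V^{(r-1)}$ whenever $v$ vanishes on $\mathbf V^{(r)}$.

If $\pi^*u=0$, then $u$ vanishes on $\mathbf V^{(n-1)}$ by Claim 1. After $n-1$ squarings we conclude that $u^{2^{n-1}}$ vanishes on $\mathbf V^{(0)}=\Sus M$, contrary to the hypothesis.
\end{proof}

Now let $M$ be the real projective space of dimension $n2^{n-1}$. Let $w$ generate $H^1(M)$, and put $u=w^n$. Then $u^{2^{n-1}}$ is the non-zero top class of $M$.

Fix a triangulation of $M$. Let $(A_i,B_i)$, $i\geq 1$, enumerate all splittings of $M$ by subcomplexes of its iterated barycentric subdivisions. For each $j\geq1$, form $\pi:E\to M$ from the first $j$ splittings with $\varepsilon=1/j$. Let $P_j$ be the $n$-skeleton of this complex $E$, and put $f_j=\pi\restriction P_j$. The restriction map $H^n(E)\to H^n(P_j)$ is injective. So by Section \ref{split} and Claim 3:
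\begin{itemize}
\item[(a)] $P_j$ is compact and $\dim P_j\leq n$;
\item[(b)] $f_j$ is $\frac1j$-thin over $(A_i,B_i)$ for every $i\leq j$;
\item[(c)] $f_j^*u\neq 0$.
\end{itemize}

Let $\omega+1$ be a convergent sequence with limit $\omega$. Let $D$ be the topological sum of the spaces $P_j\times(\omega+1)$, and define $g:D\to M$ by $g(p,t)=f_j(p)$ for $p\in P_j$. Writing $D\cup\{\infty\}$ for the one-point compactification of $D$, put
$$K=\{(g(y),y):y\in D\}\cup(M\times\{\infty\}).$$
This is a closed subset of $M\times(D\cup\{\infty\})$, so it is compact. Identify its two parts with $D$ and $M$. The first coordinate projection is then a retraction $f:K\to M$ extending $g$.

Put $T_j=P_j\times\{t:t<\omega\}$, and define
$$X=X_n=M\cup\bigcup_{j\geq 1}T_j\subseteq K.$$
Each $T_j$ is locally compact and clopen in $X$. The sets $P_j\times\{t\}$ with $t<\omega$ will be called the \textit{slices} of $T_j$. They form a discrete family in $X$, so a compact subset of $X$ meets only finitely many slices of $T_j$.

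If $x_j\in T_j$ for infinitely many $j$, then along a subsequence $x_j$ and $f(x_j)$ converge to the same point of $M$. In particular:
\begin{itemize}
\item[(d)] if $C\subseteq M$ is compact and $F$ is a closed subset of $X$ missing $C$, then $F\cap T_j\cap f^{-1}[C]=\varnothing$ for all but finitely many $j$;
\item[(e)] every neighborhood of $M$ in $X$ contains all but finitely many $T_j$'s.
\end{itemize}

The set $X$ is dense in $K$, and $K\setminus X$ is the topological sum of the $P_j$'s. So $X$ is a $G_\delta$-subset of $K$, and $\df X\leq n$ by (a).

\begin{ucl}
Let $F$ and $G$ be disjoint closed subsets of $X$. If $F\cap B_i=G\cap A_i=\varnothing$ for some $i$, then there is a rim-compact partition between $F$ and $G$.
\end{ucl}

\begin{proof}[Proof of Claim 4]
By (d) there exists $j_0\geq i$ such that the clopen set $X'=M\cup\bigcup_{j\geq j_0}T_j$ satisfies
$$f[F\cap X']\subseteq M\setminus B_i\qquad\text{and}\qquad f[G\cap X']\subseteq M\setminus A_i.$$
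Every partition in the locally compact space $X\setminus X'$ is rim-compact. So we only have to find a suitable partition in $X'$.

For $j\geq j_0$, let $P_j=U_j\cup L_j\cup V_j$ witness that $f_j$ is $\frac1j$-thin over $(A_i,B_i)$. Then $X'$ is the disjoint union of
\begin{align*}
U&=(M\setminus B_i)\cup\textstyle\bigcup_{j\geq j_0}(U_j\times\omega),\\
V&=(M\setminus A_i)\cup\textstyle\bigcup_{j\geq j_0}(V_j\times\omega),\text{ and}\\
L&=(A_i\cap B_i)\cup\textstyle\bigcup_{j\geq j_0}(L_j\times\omega).
\end{align*}
By (ii), $U$ contains the open set $X'\cap f^{-1}[M\setminus B_i]$. Together with (i), this shows that $U$ is open and contains $F\cap X'$. Symmetrically, $V$ is open and contains $G\cap X'$. So $L$ is a partition in $X'$ between these two sets.

It remains to check that $L$ is rim-compact. At points outside $M$ it is locally compact. By (iii), each $L_j\times\omega$ is divided into finitely many clopen subsets of $L$ whose images under $f$ have diameter less than $1/j$. Call these the \textit{pieces of level $j$}. Given $x\in L\cap M$ and $k\geq j_0$, let $O_k$ be the open ball in $M$ with center $x$ and radius $1/k$. Let $W_k$ be the union of $L\cap O_k$ and all pieces of level at least $k$ whose images meet $O_k$.

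The set $W_k$ contains $(L\cap f^{-1}[O_k])\setminus\bigcup_{j<k}T_j$, so it is open in $L$. It misses $\bigcup_{j<k}T_j$, and $f[W_k]$ lies within $2/k$ of $x$. Hence the $W_k$'s form a neighborhood basis at $x$ in $L$. Every piece is either contained in $W_k$ or disjoint from it. So the boundary of $W_k$ in $L$ is a closed subset of $M$, and is compact.
\end{proof}

Claim 4 applies to \textit{all} disjoint closed sets $F,G\subseteq X$. To see this, take a barycentric subdivision of $M$ so fine that no simplex meets both $F$ and $G$. Let $A$ be the union of the closed simplices which meet $F$, and $B$ the union of those which do not. Then $(A,B)$ is in our list, and $F\cap B=G\cap A=\varnothing$. Therefore $\Cmp X\leq 1$.

\begin{ucl}
$\df X\geq n$.
\end{ucl}

\begin{proof}[Proof of Claim 5]
Suppose that $cX$ is a compactification with $\dim(cX\setminus X)<n$. Since $M$ is a compact absolute neighborhood retract, there is a retraction $\psi:W\to M$ of some closed neighborhood $W$ of $M$ in $cX$. There is also $\eta>0$ such that any two $\eta$-close maps into $M$ are homotopic. The maps $\psi$ and $f$ agree on $M$. So by (e) there exists $j$ such that $T_j\subseteq W$ and $\varrho(\psi(x),f(x))<\eta$ for all $x\in T_j$.

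Let $\overline{T_j}\subseteq W$ be the closure of $T_j$ in $cX$, and put $R=\overline{T_j}\setminus T_j$. The set $R$ is compact because $T_j$ is locally compact. It misses $X$ because $T_j$ is closed in $X$. So $\dim R<n$, and $H^n(R)=0$. By the continuity of \v{C}ech cohomology, $\psi^*u$ restricts to zero on some closed neighborhood $O$ of $R$ in $\overline{T_j}$.

The closure of $\overline{T_j}\setminus O$ is a compact subset of $T_j$, so $O$ contains a slice $P_j\times\{t\}$. On this slice $\psi$ is homotopic to $f_j$. Thus $f_j^*u=0$, contradicting (c).
\end{proof}

We have shown that $\df X=n$. By de Groot's theorem $X$ is not rim-compact, and so $\cmp X=\Cmp X=1$.
\end{ue}

\begin{ue}
For each $n\geq 2$ there is a completely metrizable space $Y_n$ such that $\cmp Y_n=1$ and $\Cmp Y_n=\df Y_n=n$.

Spaces with $\cmp=1$ and $\df=n$ are due to Chatyrko \cite{cha}. We need the value of $\Cmp$ as well, and the claims above give a short construction.

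Let $M$ be the flat torus $(\mathbb R/\mathbb Z)^{2n}$. Let $w_k\in H^1(M)$ be the class of the $k$-th coordinate, and put $u=w_1\cdots w_n\neq 0$. Let $A_i$, $i\geq 1$, enumerate the closed round balls with rational centers and rational radii less than $1/8$. Let $B_i$ be the complement of the interior of $A_i$. These sets are semi-analytic, so any finitely many of them are subcomplexes of one triangulation of $M$ \cite{loj}.

If $1\leq|J|<n$ and $M_J\neq\varnothing$, then $M_J$ is isometric to an intersection of $|J|$ round spheres in $\mathbb R^{2n}$. It is thus a point or a sphere of dimension at least $2n-|J|>n$. In all cases $H^{n-1}(M_J)=0$. By Claim 2, the map $H^n(M)\to H^n(\mathbf V^{(n-1)})$ is injective. So $\pi^*u\neq 0$ by Claim 1, for every finite family of these splittings.

We may therefore choose $f_j:P_j\to M$ satisfying (a), (b) and (c). Build $Y=Y_n$ from them exactly as $X$ was built in Example 1, keeping the notation $f$ and $T_j$. Again $Y$ is completely metrizable and $\df Y\leq n$. Properties (d) and (e) and Claim 4 hold with the same proofs.

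If $x\in M$ and $G$ is a closed subset of $Y$ missing $x$, then some $A_i$ misses $G$ and has $x$ in its interior. Claim 4 gives a rim-compact partition between $\{x\}$ and $G$. At all other points $Y$ is locally compact. So $\cmp Y\leq 1$.

\begin{ucl}
$\Cmp Y\geq n$.
\end{ucl}

\begin{proof}[Proof of Claim 6]
Let $\varphi_k:Y\to\mathbb R/\mathbb Z$ be the $k$-th coordinate of $f$. We also write $w_k$ for the pullback of $w_k$ to any compact subset of $Y$.

Suppose that $\Cmp Y\leq n-1$. Then there are closed sets $Y=S_n\supseteq S_{n-1}\supseteq\dots\supseteq S_1$ such that $\Cmp S_k\leq k-1$, and $S_{k-1}$ is a partition in $S_k$ between the sets where $\varphi_k=0$ and $\varphi_k=\frac12$. In particular, $S_1$ is rim-compact.

Let $P$ be any slice. We show by downward induction that $w_1\cdots w_k\neq 0$ on $P\cap S_k$. For $k=n$ this is (c). Assume it holds for some $k\geq 2$. We can write $P\cap S_k$ as the union of two compact sets which intersect in $P\cap S_{k-1}$, such that $\varphi_k$ omits a value on each of them. Then $w_k$ is zero on both sets. So $w_k=\Delta c$ for some $c\in H^0(P\cap S_{k-1})$, where $\Delta$ is the Mayer--Vietoris coboundary. Now
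$$0\neq w_1\cdots w_k=\Delta(w_1\cdots w_{k-1}\,c),$$
and hence $w_1\cdots w_{k-1}\neq 0$ on $P\cap S_{k-1}$. It follows that $w_1\neq 0$ on $P\cap S_1$, for every slice $P$.

Cover the compact set $S_1\cap M$ by finitely many open subsets $W_1,\dots,W_s$ of $S_1$, each having compact boundary in $S_1$, such that $\varphi_1$ omits a value on each of them. By (e) they cover $S_1\cap T_j$ for some $j$. Some slice $P$ of $T_j$ misses all of their boundaries. The sets $W_1\cap P,\dots,W_s\cap P$ then form a clopen cover of $P\cap S_1$, and $w_1$ is zero on each. So $w_1=0$ on $P\cap S_1$, a contradiction.
\end{proof}

By \eqref{ineq} we have $\Cmp Y=\df Y=n$. In particular $Y$ is not rim-compact, so $\cmp Y=1$.
\end{ue}

\section{Prescribed values}

We now prove the Theorem. The conditions on $(k,l,m)$ are necessary by \eqref{ineq} and de Groot's theorem. The real line realizes $(0,0,0)$, and the next example supplies the remaining triples.

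\begin{ue}
If $1\leq k\leq l\leq m\leq\infty$, then there is a space with $\cmp=k$, $\Cmp=l$ and $\df=m$.

A countable topological sum of rim-compact spaces is rim-compact, and partitions in a sum can be chosen one summand at a time. By induction, $\cmp$ and $\Cmp$ of a countable sum of non-compact spaces are the suprema of their values on the summands. The deficiency of a sum is at least the supremum of the deficiencies, because the summands are closed. For finite sums equality holds, as we may compactify the summands separately.

For $1\leq k<\infty$ let $Z_k=\mathbb Q\times[0,1]^k$. It is classical that $\cmp Z_k=\df Z_k=k$; see \cite{gn} or \cite[Chapter I]{an}. Put $X_1=Y_1=Z_1$. Let $X_\infty$, $Y_\infty$ and $Z_\infty$ be the sums of all the $X_n$'s, $Y_n$'s and $Z_n$'s, respectively. Then for $1\leq n\leq\infty$ the triple $(\cmp,\Cmp,\df)$ is
$$(1,1,n)\text{ for }X_n,\qquad (1,n,n)\text{ for }Y_n,\qquad (n,n,n)\text{ for }Z_n.$$
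The sum of $Z_k$, $Y_l$ and $X_m$ has the required values.
\end{ue}

\section{Conclusion}

The space $X_\infty$ is $\sigma$-compact and completely metrizable, and any two of its disjoint closed subsets have a rim-compact partition. Yet all of its compactifications have infinite-dimensional remainders. So de Groot's theorem does not extend to the first inductive step, even if the conclusion is weakened to finite-dimensionality.

Our two main examples differ greatly in size. The space $Y_n$ has dimension $2n$. The space $X_n$ has dimension $n2^{n-1}$, because each step in the proof of Claim 3 doubles the degree of a cohomology class. We do not know whether such growth is necessary.

\begin{uq}
Is there a constant $C$ such that $\df X\leq C\log(2+\dim X)$ for every finite-dimensional separable metrizable space $X$ with $\Cmp X=1$?
\end{uq}

\begin{thebibliography}{99}

\bibitem{an} J.M. Aarts and T. Nishiura, Dimension and Extensions, North-Holland Mathematical Library 48, North-Holland, Amsterdam, 1993.

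\bibitem{cha} V.A. Chatyrko, On the relationship between cmp and def for separable metrizable spaces, Topology Appl. 152 (2005) 269--274.

\bibitem{goo} T.G. Goodwillie, Calculus II: Analytic functors, $K$-Theory 5 (1992) 295--332.

\bibitem{dg} J. de Groot, Topologische Studi\"en, thesis, Groningen, 1942.

\bibitem{gn} J. de Groot and T. Nishiura, Inductive compactness as a generalization of semicompactness, Fund. Math. 58 (1966) 201--218.

\bibitem{k1} T. Kimura, The gap between $\cmp X$ and $\df X$ can be arbitrarily large, Proc. Amer. Math. Soc. 102 (1988) 1077--1080.

\bibitem{k2} T. Kimura, A separable metrizable space $X$ for which $\Cmp X\neq\df X$, Bull. Polish Acad. Sci. Math. 37 (1989).

\bibitem{ls} M. Levin and J. Segal, A subspace of $\mathbb R^3$ for which $\Cmp\neq\df$, Topology Appl. 95 (1999) 165--168.

\bibitem{loj} S. \L ojasiewicz, Triangulation of semi-analytic sets, Ann. Scuola Norm. Sup. Pisa (3) 18 (1964) 449--474.

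\bibitem{lux} L.A. Luxemburg, On compact metric spaces with noncoinciding transfinite dimensions, Pacific J. Math. 93 (1981) 339--386.

\bibitem{pol} R. Pol, A counterexample to J. de Groot's conjecture $\cmp=\df$, Bull. Acad. Polon. Sci. S\'er. Sci. Math. 30 (1982) 461--464.

\bibitem{se} N.E. Steenrod and D.B.A. Epstein, Cohomology Operations, Annals of Mathematics Studies 50, Princeton University Press, 1962.

\end{thebibliography}
\end{document}
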